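# Self-Enforcing Learning of Nash Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**

Uncoupled learning heuristics can find Nash equilibria. Schipper (2015) showed that a player who maximizes her long-run average payoff would rather teach such a heuristic than follow it, and conjectured the same for patient players who discount. We show that with discounting, learning Nash equilibrium can be self-enforcing. Take any number of players, any finite sets of possible payoff functions, any independent prior, and a public randomization device. For all but finitely many discount factors, there are uncoupled heuristics that are exact mutual best replies among uncoupled heuristics and that, in every game of the class, reach a stage-game Nash equilibrium in finite time and stay there. No assumption on payoffs is needed. On the class of all games an exact equilibrium of this kind is impossible, but behavior can converge to Nash equilibrium in every game while the gain from deviating is arbitrarily small at every history that can arise, and vanishes over time. Strategic teaching limits the speed of learning but does not prevent it.

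**Keywords:** Learning in games, uncoupled learning, strategic teaching, rational learning, repeated games with incomplete information, reputation.

**JEL-Classifications:** C72, C73, D83.

# 1 Introduction

People who interact repeatedly know their own preferences and must infer those of others from what they see. The learning foundation of Nash equilibrium is the claim that this is enough to bring them to an equilibrium of the stage game. Two lines of research support the claim, and each gives up something.

The first constructs *uncoupled* heuristics, which lead to stage-game equilibrium without using the opponents' payoffs (Foster and Young, 2006, Hart and Mas-Colell, 2006, Germano and Lugosi, 2007). It does not ask whether anybody wants to follow them. The second studies Bayesian players who optimize. If they are myopic, their forecasts approach stage-game equilibria (Jordan, 1991). If they care about the future, one obtains only approximate equilibria of the *repeated* game (Kalai and Lehrer, 1993, Jordan, 1995; see also Foster and Young, 2003, Levy, 2015, Noguchi, 2015, and Kang, 2026). By the folk theorem, this says little about how the stage game is played.

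Schipper (2015) asked whether one can have both properties. Are there uncoupled heuristics that lead to stage-game equilibrium and that are themselves an equilibrium of the *learning game*, in which players choose heuristics? For limit-of-means payoffs his answer is no. A player can behave as if her payoffs were different and so teach the opponents an outcome that she prefers. He conjectured that analogous results hold for sufficiently patient players who discount, and he argued that patient rational learners cannot end up at the stage-game equilibria of his example (footnote 5 and Section 7 of the 2015 version).

In this paper we give a positive answer for discounting players who observe a payoff-irrelevant public signal. Our main result, Theorem 1, covers every finite product class of games and every independent prior on it. For all but finitely many discount factors, and hence for all that are close enough to one, some profile of uncoupled heuristics has two properties:

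1. No player gains from any other uncoupled heuristic, including any that teaches, bluffs or builds a reputation.
2. In every game of the class, almost surely, the players play a fixed Nash equilibrium of the stage game from some period on.

Both properties are exact, and mixed equilibria are covered. The class could be, for instance, all games of a given size whose payoffs have at most ten decimal digits.

The result is not a matter of postponing learning until it no longer affects discounted payoffs. Whenever learning starts, the incentive to teach is as strong as it was at the outset. Nor can one start from an equilibrium of the undiscounted Bayesian game, which need not exist (Koren, 1992). Our proof rests instead on a dichotomy. If the types that are still possible cannot all behave alike in an equilibrium, then optimal play separates them. If they can, then their common equilibrium provides a self-enforcing *delay* between an action and its informational consequences. A long enough delay makes patient players almost myopic for one period, and this separates the types unless they already share a stage-game equilibrium.

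Two further results mark the limits of Theorem 1. First, in Schipper's example self-enforcing learning needs on the order of $1/(1-\delta)$ periods, where $\delta$ is the discount factor. Our construction attains this order up to a logarithm on a broad family of classes. Second, on the continuum of all games exact optimization is incompatible with convergence of behavior, as the work of Foster and Young (2001) suggests. We show that any positive tolerance removes this obstacle, even if it is imposed on every type after every history that can arise.

The closest results we know concern equilibrium *payoffs* of patient players who know their own payoff functions. Cripps and Thomas (2003) and Pęski (2008) study one-sided incomplete information. Pęski (2014) shows that if there is an open set of belief-free equilibrium payoffs (Hörner and Lovo, 2009), then all equilibrium payoffs are approximated by equilibria that reveal information finitely often. The use of continuation play to reward revelation comes from this literature. Its equilibria end in equilibria of the repeated game rather than of the stage game, and we do not assume that belief-free equilibria exist.

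Other work limits or removes teaching instead of making learning a best reply. No-swap-regret learners hold a teacher to what she could get by committing to a fixed mixed action (Deng, Schneider, and Sivan, 2019; see Collina et al., 2026, for several learners), which may still exceed her Nash payoff. Anonymous matching in a continuum population leaves nobody to teach (Fudenberg and Levine, 1993, Fudenberg and He, 2026). Shah and Marden (2026) prove a negative result like Schipper's for welfare-maximizing heuristics, again with long-run payoffs.

Section 2 presents the model and Section 3 revisits Schipper's example. Section 4 states the main theorem. Section 5 treats the speed of learning and Section 6 the class of all games. Section 7 discusses the assumptions. Proofs of the general results are in the appendix.

# 2 Model

There are $n\ge2$ players. Player $i$ has a finite set $A_i$ of at least two actions. Let $A=\prod_iA_i$ and $X=\prod_i\Delta(A_i)$. A *type* of player $i$ is a payoff function $u_i\in[0,1]^A$, extended multilinearly to $X$. A game is a profile $\mathbf u=(u_1,\dots,u_n)$.

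A *class* is a product $\mathbf U=\prod_iU_i$ of sets of types. A *prior* is a product probability measure $\mu=\bigotimes_i\mu_i$ with support $\mathbf U$. The game is drawn once from $\mu$, and each player learns only her own type.

In each period $t=0,1,\dots$ the players observe a public signal $\omega^t$ and then choose actions simultaneously. Actions are observed. The signals are uniform on $[0,1)$ and independent of each other and of the game. A history is $h^t=(\omega^0,a^0,\dots,a^{t-1},\omega^t)$. A *strategy* of player $i$ is a measurable map from histories to $\Delta(A_i)$. Given $\delta\in(0,1)$, type $u_i$ evaluates a strategy profile $s$ by

$$v(u_i,s)=\mathbb E_s\Big[(1-\delta)\sum_{t\ge0}\delta^tu_i(a^t)\Big].$$

**Definition 1 (Uncoupled Heuristic)** *An uncoupled heuristic $\sigma_i$ assigns a strategy $\sigma_i(u_i)$ to each type $u_i\in U_i$, in a jointly measurable way.*

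**Definition 2 (Convergence to Nash Equilibrium)** *A profile $\sigma$ converges to Nash equilibrium in the game $\mathbf u$ if, almost surely under $\sigma(\mathbf u)$, the mixed action profiles $(\sigma_i(u_i)(h^t))_i$ converge to a Nash equilibrium of $\mathbf u$. It settles on Nash equilibrium if, in addition, this sequence is almost surely constant from some period on. We write $\tau$ for the first such period.*

**Definition 3 (Nash Equilibrium of the Learning Game)** *Let $V_i(\sigma)=\int v(u_i,\sigma(\mathbf u))\,d\mu$. A profile $\sigma$ of uncoupled heuristics is a Nash equilibrium of the learning game if $V_i(\sigma)\ge V_i(\sigma_i',\sigma_{-i})$ for every player $i$ and every uncoupled heuristic $\sigma_i'$.*

Thus a deviating player has the same information as a conforming one. Schipper also allows deviations that depend on the opponents' payoffs. We return to this difference in Section 7.

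Let $\ell_j(u_j,h)$ be the product of the probabilities that $\sigma_j(u_j)$ assigns to player $j$'s actions along $h$, and let $\bar\ell_j(h)=\int\ell_j(u_j,h)\,d\mu_j$. The *averaged strategy* of player $j$ is

$$\bar\sigma_j(h)=\frac1{\bar\ell_j(h)}\int\ell_j(u_j,h)\,\sigma_j(u_j)(h)\,d\mu_j,$$

with an arbitrary value where $\bar\ell_j(h)=0$. By independence, any strategy of player $i$ induces the same distribution of play against $\bar\sigma_{-i}$ as against $\sigma_{-i}$ with random types. Best replies can be chosen measurably in the type, by discounted dynamic programming. So $\sigma$ is a Nash equilibrium of the learning game if and only if, for each $i$ and almost every $u_i$, the strategy $\sigma_i(u_i)$ is a best reply to $\bar\sigma_{-i}$.

# 3 A Simple Example

Schipper's counterexample consists of the following two games between Rowena, who chooses a row, and Colin. We rename the actions and leave payoffs unnormalized.

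$$\mathbf u^1:\ \begin{array}{c|cc}&L&R\\\hline T&16,12&13,13\\B&17,7&14,6\end{array}\qquad\qquad\mathbf u^2:\ \begin{array}{c|cc}&L&R\\\hline T&16,12&13,13\\B&15,7&9,6\end{array}$$

Colin's payoffs are the same in both games. The unique equilibrium is $(B,L)$ in $\mathbf u^1$ and $(T,R)$ in $\mathbf u^2$. If uncoupled heuristics reach these equilibria, then Rowena can raise her long-run average in $\mathbf u^2$ from 13 to 15 by behaving as in $\mathbf u^1$. This deviation is uncoupled, and a public signal does nothing to prevent it. Discounting changes the conclusion.

**Proposition 1** *For every $\delta\ge1/3$ there are uncoupled heuristics that ignore the public signal, form a Nash equilibrium of each of the two repeated games, and settle on Nash equilibrium in both.*

To see this, choose $K$ with $\delta^K\le1/3$. Path 1 is $(B,L)$ forever. Path 2 is $(T,L)$ for $K$ periods followed by $(T,R)$ forever. In game $\mathbf u^k$ Rowena follows path $k$. Colin begins with $L$ and then follows the path indicated by her first action. If Rowena later leaves that path, Colin plays $R$ forever. If Colin leaves it, Rowena plays $B$ forever.

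In $\mathbf u^1$ Rowena obtains her highest payoff, and Colin best replies to a constant action. In $\mathbf u^2$ Colin obtains at least 12 in every period, while a deviation is worth at most $13(1-\delta)+7\delta\le11$.

Rowena's payoff in $\mathbf u^2$ is $16-3\delta^K\ge15$. If she selects path 1, staying on it is worth 15 and leaving it is worth at most $16(1-\delta)+13\delta\le15$. Leaving path 2 after the first period lowers her current payoff and does not raise any later one. This proves the proposition.

Rowena is paid in advance for giving up her reputation. A temporary payment is worthless under the limit of means, but under discounting it can offset a permanent loss. The heuristics are a Bayesian equilibrium for every prior on the two games. Hence patient rational learners can end up at the stage-game equilibria of this example.

# 4 How General is the Example?

The example is special in three ways. Only one player has private information, the opponent is able to pay her, and there are threats that enforce the payment. In a general class everybody may want to build a reputation, some types cannot be induced to pay or to punish anyone, and the equilibrium to be learned may be mixed. None of this matters.

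**Theorem 1** *For every finite class $\mathbf U$ there is a finite set $E$ with the following property. For every $\delta\in(0,1)\setminus E$ and every prior on $\mathbf U$, the learning game has a Nash equilibrium that settles on Nash equilibrium in every game in $\mathbf U$. Under the prior,*

$$\mathbb P(\tau>t)\le Ce^{-ct}\quad\text{for all }t,$$

*where $C,c>0$ depend only on $\mathbf U$ and $\delta$.*

The proof is in Appendix A.2. To explain it we need some terminology.

A *rectangle* is a set $S=\prod_iS_i$ with $\emptyset\ne S_i\subseteq U_i$. It is *solved* if its games have a Nash equilibrium in common. A *scheme* is a strategy profile that uses the public signal only to draw, in each period, a message from a fixed finite set. The distribution of the message may depend on past messages and actions, and the mixed actions may depend on these and on the current message. A scheme does not depend on types.

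**Definition 4 (Poolable)** *A rectangle $S$ is $\delta$-poolable if some scheme is a Nash equilibrium of the $\delta$-discounted repetition of every game in $S$.*

The players keep a public rectangle $S$, initially $\mathbf U$. Once it is solved, they play a common equilibrium of its games forever. Until then they play *test periods*, in which every type chooses optimally. After a test, a public lottery may delete a type from $S$. The probability increases with the loss that this type would have suffered by choosing the observed action, and it is zero if there is no loss. Losses depend on future deletions and deletions depend on losses, so both are obtained from a fixed point. A type who plays optimally is never deleted.

It remains to see why deletions keep occurring. Suppose that $S$ is not poolable. If deletions were very unlikely, the averaged strategies would be almost optimal for all types in $S$. By compactness, $S$ would then be poolable.

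Suppose instead that $S$ is poolable at a discount factor below $\delta$. Then its pooling equilibrium can be played for a long random time, and we insert such a *pause* after the test. What happens in the pause does not depend on the test, so test actions are almost myopic best replies. As $S$ is not solved, with probability bounded away from zero an action is observed that is clearly bad for some type in $S$.

The exceptional set $E$ consists of the thresholds between these two cases, one for each rectangle.

Schipper's notion of convergence asks for a *pure* equilibrium whenever there is one. For generic two-player classes we obtain this too.

**Corollary 1** *Let $n=2$ and fix the number of types of each player. For Lebesgue-almost every choice of their payoffs, the equilibrium in Theorem 1 can be chosen to settle on a pure Nash equilibrium in every game of the class that has one.*

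# 5 The Speed of Self-Enforcing Learning

Under discounting, the teaching argument becomes a lower bound on the time needed to learn.

**Proposition 2**

*(i) In the example of Section 3, if a Nash equilibrium of the learning game settles on Nash equilibrium in both games, then in at least one of them*

$$\mathbb E[\tau]\ge\frac{2}{9(1-\delta)}.$$

*(ii) Suppose that the finite class $\mathbf U$ is $\delta_0$-poolable for some $\delta_0<1$. There is a constant $C$ such that for every $\delta\ge(1+\delta_0)/2$ and every prior, some Nash equilibrium of the learning game settles on Nash equilibrium in every game and satisfies, under the prior,*

$$\mathbb E[\tau]\le\frac{C}{1-\delta}\log\frac1{1-\delta}.$$

The proof is in Appendix A.4. The class in Section 3 is $1/3$-poolable: Rowena always plays $B$, and Colin plays $L$ until she deviates and $R$ afterwards. So the bound in (ii) is optimal up to the logarithm. Part (i) explains how our results fit with Schipper's. Learning ends for each $\delta$, but its duration diverges as $\delta\to1$.

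# 6 Learning in All Games

Now let $U_i=[0,1]^A$ for all $i$, and let $\mu$ be Lebesgue measure. An ex ante $\varepsilon$-equilibrium that converges to Nash equilibrium would be of no interest, since play after a late date hardly affects $V_i$. We therefore measure incentives at the time when a decision is made, in the spirit of Mailath, Postlewaite, and Samuelson (2005).

**Definition 5 (Current Gain)** *A history $h$ is possible for type $u_i$ if $\ell_i(u_i,h)>0$ and $\bar\ell_j(h)>0$ for all $j\ne i$. Her current gain at $h$ is her best continuation payoff against $\bar\sigma_{-i}$ minus her continuation payoff from $\sigma_i(u_i)$, both discounted to the date of $h$.*

**Theorem 2** *Consider the class of all games with the Lebesgue prior, and let $\delta\in(0,1)$.*

*(i) For every $\varepsilon>0$ there is a profile of uncoupled heuristics such that:*

- *it converges to Nash equilibrium in every game, and to a pure equilibrium whenever the game has one;*
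- *the current gain of every type is at most $\varepsilon$ at every history that is possible for her;*
- *in every game, all current gains tend to zero almost surely.*

*(ii) No Nash equilibrium of the learning game converges to Nash equilibrium in almost every game.*

The proof is in Appendix A.5. For (i), the players first apply Theorem 1 to their rounded payoffs. They then communicate further digits by slightly perturbing their mixed actions, and act on this information only after a long delay. Communicating payoffs through actions is a familiar device (e.g., Hart and Mansour, 2010). Theorem 1 is what brings the players to an approximate stage-game equilibrium, where such delays are almost costless. Part (ii) adapts an observation of Foster and Young (2001): with a continuum of payoffs, almost no type is willing to keep randomizing.

# 7 Discussion

**Interpretation**

Schipper motivates equilibrium of the learning game as a necessary condition for a heuristic to be adopted deliberately, to be evolutionarily stable, or to be learned. Theorem 1 shows that this condition is compatible with learning stage-game equilibrium. It is an existence result, and the learning game may have many other equilibria. Our heuristics depend on the prior and the discount factor, and they are not simple.

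**Informed Deviations**

Suppose that a deviating player could use the opponents' payoffs. On a rich class no uncoupled profile would then be an equilibrium under discounting, whether or not it converges. Let Colin have two types, one who cares only about playing $L$ and one who cares only about playing $R$, and let Rowena want to guess his action. An uncoupled heuristic guesses wrongly in the first period with positive probability, while an informed one does not. In this literal sense an impossibility survives discounting, but it has nothing to do with teaching. This is why Definition 3 gives all heuristics the same information.

**Signals, Threats, and Priors**

The public signal can be replaced by cheap talk. Two players announce uniform numbers in $[0,1)$, and their sum modulo one is a lottery that neither can influence (Aumann and Maschler, 1995). We do not know whether Theorem 1 holds with neither a signal nor talk.

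The threats used during pauses need not be credible, so we claim Nash equilibrium and not sequential equilibrium. We also leave open whether the exceptional discount factors can be removed and whether priors may be correlated.

# A Proofs

For a type $u$ of player $i$, define the myopic loss

$$\operatorname{loss}_u(x_i,x_{-i})=\max_{a_i}u(a_i,x_{-i})-u(x_i,x_{-i})\in[0,1].$$

It is linear in the mixed action $x_i$.

## A.1 Two Lemmas

A scheme draws its message by splitting $[0,1)$ into half-open intervals. Messages of probability zero get empty intervals. Call the sequence of messages and actions the *record*. Given the record, the remaining information in past signals is irrelevant to the opponents' future behavior. So a player who faces a scheme gains nothing by conditioning on more than the record.

**Lemma 1** *Suppose that $S$ is not $\delta$-poolable, and let $M$ be a finite set. There is $\gamma>0$ such that in every scheme with message set $M$, some type $u\in S_i$ of some player $i$ can gain at least $\gamma$ by deviating.*

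*Proof.* The schemes with message set $M$ form a countable product of simplices, which is compact. A type's payoff and her best-reply payoff are continuous on this space, because they are uniform limits of their finite-horizon truncations. Hence the largest gain over the finitely many types in $S$ is continuous. It is positive everywhere, so its minimum is positive. □

**Lemma 2 (Pauses)** *Suppose that $S$ is $\delta'$-poolable with $\delta'<\delta$, and let $J\ge1$. There is a type-independent prescription of play for a random number $Z$ of periods, using finitely many messages, such that:*

*(a) $Z$ is independent of the actions, has an exponential tail, and*

$$\mathbb E[\delta^Z]=\Big(\frac{\delta-\delta'}{1-\delta'}\Big)^J,\qquad\mathbb E[Z]=\frac{J\delta}{\delta-\delta'};$$

*(b) if the others follow the prescription, then following it maximizes the expected $\delta$-discounted payoff that any type $u\in S_i$ collects during these $Z$ periods.*

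*Proof.* We use the standard device of lowering the effective discount factor by public randomization (e.g., Ellison, 1994). Fix a scheme that pools $S$ at $\delta'$, and let $\rho=\delta'/\delta$. In a *spell*, the scheme is started afresh, and after each period a public lottery continues the spell with probability $\rho$.

Period $t$ of a spell is reached with probability $\rho^t$. So the expected $\delta$-discounted payoff during the spell is $(1-\delta)/(1-\delta')$ times the payoff in the infinitely repeated game with discount factor $\delta'$. Following the scheme maximizes it.

The length of a spell is geometric with mean $1/(1-\rho)$. The expectation of $\delta$ raised to this length is $\delta(1-\rho)/(1-\delta\rho)=(\delta-\delta')/(1-\delta')$. Now play $J$ independent spells in a row. Actions in one spell affect neither the timing nor the prescriptions of the others, which gives (a) and (b). □

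## A.2 Proof of Theorem 1

Regard types of different players as distinct, and let $N=\sum_i|U_i|$.

**Step 1: Three kinds of rectangles.** For each rectangle $S$, let $\delta_S$ be the infimum of the $\delta'\in(0,1)$ at which $S$ is poolable, with $\delta_S=1$ if there is none. Let $E$ be the set of these finitely many numbers, and fix $\delta\notin E$.

For each solved $S$, fix a common Nash equilibrium $z^S$. Singletons are solved by Nash's theorem. If $S$ is unsolved, compactness of $X$ gives

$$\zeta_S:=\min_{x\in X}\ \max_i\ \max_{u\in S_i}\operatorname{loss}_u(x_i,x_{-i})>0 .$$

Call an unsolved $S$ *soft* if $\delta_S<\delta$ and *hard* if $\delta_S>\delta$. For soft $S$, use Lemma 2 to fix a pause with

$$\beta_S:=\mathbb E[\delta^Z]\le(1-\delta)\zeta_S/2.\tag{1}$$

For hard $S$, let the pause be empty and put $\beta_S=1$. For any type $u$, in $S$ or not, let $c^S_u\in[0,1-\beta_S]$ be the largest expected value of $(1-\delta)\sum_{t<Z}\delta^tu(a^t)$ that she can obtain in the pause of $S$ when the others follow it.

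**Step 2: Nodes and rounds.** A *node* is a sequence

$$g=(S^0,a^0,S^1,\dots,a^{k-1},S^k),$$

where $S^0=\mathbf U$, each $a^l$ is in $A$, the rectangles $S^0,\dots,S^{k-1}$ are unsolved, and each $S^{l+1}$ equals $S^l$ or is obtained from it by deleting one type. The *label* of $g$ is $S(g)=S^k$. The node is *closed* if its label is solved and *open* otherwise.

Consider the following variables:

- a mixed action $\alpha_u(g)\in\Delta(A_i)$, for each open $g$, each $i$, and each $u\in U_i$;
- a number $d_u(g,a_i)\in[0,1]$, for each such $g,i,u$ and each $a_i\in A_i$;
- a distribution $\pi_i(g)\in\Delta(U_i)$, for each node $g$ and each $i$.

Put $x_i(g)=\sum_{u\in U_i}\pi_i(g)(u)\,\alpha_u(g)$.

These variables define uncoupled heuristics $\sigma$. Play starts at the node $(\mathbf U)$. At a closed node with label $S$, everybody plays $z^S$ forever. At an open node $g$ with label $S$, the following *round* is played.

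1. In one test period, each type $u$ plays $\alpha_u(g)$. Let $a$ be the realized action profile.
2. A public lottery deletes at most one type. For each $i$ with $|S_i|\ge2$, it deletes $u\in S_i$ with probability $d_u(g,a_i)/N$. Let $S'$ be the resulting rectangle.
3. Everybody follows the pause of the *old* label $S$, with fresh randomization. Then play moves to the node $g'=(g,a,S')$.

The next node records neither the actions in the pause nor its length.

Let $x_i$ also denote the strategy that plays $x_i(g)$ in the test at $g$ and otherwise follows the same prescriptions. From the start of any round, the profile $x$ is a scheme. Its message reports which type, if any, has just been deleted, whether a spell has just ended, and the message of the pooling scheme in use, if any. So we can use one finite message set $M$ that depends neither on the variables nor on the prior.

**Step 3: A fixed point.** For $u\in U_i$, define $W_u(g)=\max_{a_i}u(a_i,z^S_{-i})$ at a closed node with label $S$. At an open node with label $S$, define

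$$\begin{aligned}Q_u(g,a_i)&=(1-\delta)\,u(a_i,x_{-i}(g))+\delta c^S_u+\delta\beta_S\,\mathbb E[W_u(g')\mid g,a_i],\\W_u(g)&=\max_{a_i}Q_u(g,a_i).\end{aligned}\tag{2}$$

The expectation is over $a_{-i}\sim x_{-i}(g)$ and the deletion lottery.

These equations define a $\delta$-contraction on the $[0,1]$-valued functions of the node, so they have a unique solution there. At a given node, each iterate of the contraction, started from zero, depends continuously on finitely many variables. The iterates converge uniformly. Hence $W_u(g)$ and $Q_u(g,a_i)$ are continuous in the product topology. Define the *regret*

$$r_u(g,a_i)=W_u(g)-Q_u(g,a_i)\in[0,1].$$

Map $(\alpha,d,\pi)$ to the set of all $(\alpha',d',\pi')$ such that $\pi_i'=\mu_i$ at the initial node and, for every open $g$, every successor $g'=(g,a,S')$, every $i$, and every $u\in U_i$,

$$\alpha'_u(g)(a_i)\,r_u(g,a_i)=0,\tag{3}$$

$$d'_u(g,a_i)=\min\{1,\ r_u(g,a_i)/(1-\delta)\},\tag{4}$$

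$$\pi'_i(g')(u)\;x_i(g)(a_i)=\pi_i(g)(u)\;\alpha_u(g)(a_i).\tag{5}$$

Condition (5) is Bayes' rule if $x_i(g)(a_i)>0$ and is vacuous otherwise.

The domain is a countable product of simplices and intervals, hence a compact convex subset of a locally convex space. The correspondence has nonempty convex values and a closed graph. By the theorem of Fan (1952) and Glicksberg (1952), every such correspondence has a fixed point. We fix one and drop the primes.

**Step 4: Beliefs are correct and true types are not deleted.** Let $\ell_u(g)$ and $\bar\ell_i(g)$ be the products of the probabilities that $\alpha_u$ and $x_i$, respectively, assign to player $i$'s test actions in $g$. Induction on (5) gives

$$\mu_i(u)\,\ell_u(g)=\pi_i(g)(u)\,\bar\ell_i(g).\tag{6}$$

Summing over $u$ shows that $\bar\ell_i(g)$ is the prior average of $\ell_u(g)$. Behavior outside the tests does not depend on types. Hence $\pi_i(g)$ is the posterior about player $i$ whenever $\bar\ell_i(g)>0$, and $x_i$ is a version of the averaged strategy $\bar\sigma_i$.

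By (3) and (4), $d_u(g,a_i)=0$ whenever $\alpha_u(g)(a_i)>0$. So a type who follows her heuristic is never deleted.

**Step 5: The heuristics form an equilibrium.** Consider type $u$'s best continuation payoff against $x_{-i}$ on arrival at node $g$. Her actions in a pause affect neither its length nor the next node, and the length is independent of the next node. Thus this payoff satisfies (2) and the condition at closed nodes. By uniqueness it equals $W_u(g)$.

Suppose that she follows her heuristic. By Step 4, $u\in S_i(g)$ at every node she reaches. So she obtains $c^S_u$ in each pause, by Lemma 2, and $z^S_i$ is a best reply for her at each closed node. By (3), her test actions attain the maximum in (2).

On the nodes she reaches, her continuation payoff and $W_u$ therefore solve the same linear equations, namely (2) with the maximum replaced by the average under $\alpha_u(g)$. These equations define a contraction, so the two functions agree. Every type best replies to $x_{-i}$, and $\sigma$ is a Nash equilibrium of the learning game.

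**Step 6: Regret causes deletions.** From now on probabilities refer to play under the prior, which has the same distribution as play under $x$. Call a node *reached* if it has positive probability. Let $p(g)$ be the probability of a deletion in the round at $g$. For every reached open node $g$, every $i$, and every $u\in S_i(g)$,

$$N\,p(g)\ \ge\ \sum_{a_i}x_i(g)(a_i)\,d_u(g,a_i)\ \ge\ \sum_{a_i}x_i(g)(a_i)\,r_u(g,a_i).\tag{7}$$

The second inequality follows from (4). The first holds by construction if $|S_i(g)|\ge2$. If $S_i(g)=\{u\}$, then Step 4 shows that $\pi_i(g)$ is concentrated on $u$. In that case $x_i(g)=\alpha_u(g)$, and both sums are zero.

**Step 7: Progress at soft labels.** Let $g$ be reached, with a soft label $S$. Comparing $a_i$ with a myopic best reply in (2) gives

$$r_u(g,a_i)\ge(1-\delta)\operatorname{loss}_u(a_i,x_{-i}(g))-\beta_S .$$

Losses are at most one, so (1) and (4) imply

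$$d_u(g,a_i)\ge\operatorname{loss}_u(a_i,x_{-i}(g))-\zeta_S/2 .$$

By the definition of $\zeta_S$, some type $u\in S_i$ has $\operatorname{loss}_u(x_i(g),x_{-i}(g))\ge\zeta_S$. Applying (7) to this type yields

$$p(g)\ge\frac{\zeta_S}{2N}.\tag{8}$$

**Step 8: Progress at hard labels.** Let $g_0$ be reached, with a hard label $S$. Let $G_u(g)\in[0,1]$ be $W_u(g)$ minus the payoff of type $u$ when everybody, including her, plays $x$ from node $g$ on. The continuation of $x$ at $g_0$ is a scheme with message set $M$, and $S$ is not $\delta$-poolable. By Lemma 1 there are $i$ and $u\in S_i$ with

$$G_u(g_0)\ge\gamma_S>0,$$

where $\gamma_S$ depends only on $S$, $\delta$, and $M$.

There is no pause at label $S$. So at each reached node $g$ with this label, (2) and (7) give

$$\begin{aligned}G_u(g)&=\sum_{a_i}x_i(g)(a_i)\,r_u(g,a_i)+\delta\,\mathbb E[G_u(g')\mid g]\\&\le(N+1)\,p(g)+\delta\,\mathbb E\big[G_u(g')\,\mathbf 1\{S(g')=S\}\mid g\big].\end{aligned}$$

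Condition on $g_0$, and number the rounds from there by $0,1,\dots$, with nodes $g_0,g_1,\dots$. Let $\kappa\le\infty$ be the first round with a deletion. Iterating the last inequality gives, for every $K$,

$$\frac{\gamma_S}{N+1}\le\sum_{k\ge0}\delta^k\,\mathbb E\big[\mathbf 1\{\kappa\ge k\}\,p(g_k)\big]=\sum_{k\ge0}\delta^k\,\mathbb P(\kappa=k)\le\mathbb P(\kappa<K)+\delta^K .$$

Choose $K$ with $\delta^K\le\gamma_S/(2N+2)$. Then a deletion occurs within $K$ rounds with probability at least $\gamma_S/(2N+2)$.

**Step 9: Conclusion.** There are finitely many rectangles. By Steps 7 and 8 there are $K$ and $q>0$, independent of the prior, such that from every reached open node a deletion occurs within $K$ rounds with probability at least $q$. Fewer than $N$ deletions are possible. So the probability that more than $mK$ rounds are played is at most the probability of fewer than $N$ successes in $m$ independent trials with success probability $q$. This decays exponentially in $m$.

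Given the past, the length of a round has an exponential tail, uniformly over nodes. Hence, for small $\theta>0$, it is exponentially unlikely in $t$ that more than $\theta t$ rounds are played, and also that the first $\lfloor\theta t\rfloor$ rounds last more than $t$ periods. The time at which a closed node is reached therefore has an exponential tail, with constants independent of the prior.

Each game $\mathbf u\in\mathbf U$ has positive prior probability, so a closed node is reached almost surely in each game. By Step 4 its label $S$ contains $\mathbf u$. From then on the players play $z^S$, which is a Nash equilibrium of $\mathbf u$. □

## A.3 Proof of Corollary 1

Let $z$ be a common equilibrium of a rectangle $S$, with supports of sizes $k_1$ and $k_2$. The indifference conditions of the types in $S_1$ are $|S_1|(k_1-1)$ homogeneous linear equations in the $k_2$ positive coordinates of $z_2$. Their coefficient matrix is a surjective linear function of the payoffs. So for almost every class it has full rank, simultaneously for all rectangles and supports. As $z_2\ne0$, we obtain the first of the inequalities

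$$|S_1|(k_1-1)\le k_2-1,\qquad|S_2|(k_2-1)\le k_1-1,$$

and the second follows by symmetry. Together they imply that $z$ is pure or $S$ is a singleton.

In Step 1, choose $z^S$ pure whenever possible. Play can then settle on an equilibrium that is not pure only if the final label is a single game without a pure equilibrium. □

## A.4 Proof of Proposition 2

(i) Let $f_k$ be the expected discounted frequency, in game $\mathbf u^k$, of action profiles other than its stage-game equilibrium. Rowena's payoffs in $\mathbf u^2$ lie between 9 and 16. So her equilibrium payoff there is at most $13+3f_2$, while behaving as in $\mathbf u^1$ yields at least $15-6f_1$. Hence $6f_1+3f_2\ge2$, and $f_k\ge2/9$ for some $k$. In that game,

$$\tfrac29\le f_k\le\mathbb E[1-\delta^\tau]\le(1-\delta)\,\mathbb E[\tau].$$

(ii) We may assume that $\mathbf U$ is unsolved. Every rectangle is $\delta_0$-poolable, so $\delta\notin E$ and all unsolved rectangles are soft. Let $\zeta$ be the smallest $\zeta_S$. Use $\delta'=\delta_0$ in Lemma 2. Since $(\delta-\delta_0)/(1-\delta_0)\le\delta\le e^{-(1-\delta)}$, condition (1) holds with

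$$J=\Big\lceil\frac1{1-\delta}\log\frac{2}{(1-\delta)\zeta}\Big\rceil .$$

Given the past, each round has expected length at most $1+2J/(1-\delta_0)$. By (8), the expected number of rounds is at most $2N^2/\zeta$. The product of these two numbers bounds $\mathbb E[\tau]$. □

## A.5 Proof of Theorem 2

### Part (i)

Choose $\eta\le\min\{1/2,\ \varepsilon/(2n+3)\}$ with $1/\eta$ an integer, and choose $D$ with $\delta^D\le\eta$. Take nested partitions of $[0,1]^A$ into *level-$k$ cubes* of side $\eta2^{-k}$, for $k=0,1,\dots$. Call the level-0 cubes *cells*, and let $\hat u_i$ be the center of the cell of $u_i$.

The centers form a finite class with an induced prior. Choose $\hat\delta$ outside its exceptional set such that

$$\sum_{t\ge0}\big|(1-\delta)\delta^t-(1-\hat\delta)\hat\delta^t\big|\le\eta .$$

Let $\hat\sigma$ be the equilibrium constructed in Appendix A.2 for this class and $\hat\delta$.

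**A selection of equilibria.** The set $X$ is a continuous image of an interval. So there are a compact set $P\subset\mathbb R$ and a continuous surjection $\varphi:P\to X$ such that the $|A|$ smallest points of $P$ are isolated and are mapped onto the pure profiles. For a nonempty compact set $\mathbf C$ of games, the set $\mathrm{NE}(\mathbf C)$ of all their Nash equilibria is nonempty and compact. Put

$$z(\mathbf C)=\varphi\big(\min\varphi^{-1}(\mathrm{NE}(\mathbf C))\big).$$

Suppose that $\mathbf C^k$ decreases to $\{\mathbf u\}$. The minima then increase and are bounded by the minimum for $\{\mathbf u\}$. Their limit equals that minimum, because the equilibrium correspondence has a closed graph. Hence $z(\mathbf C^k)\to z(\{\mathbf u\})$, and this equilibrium of $\mathbf u$ is pure whenever $\mathbf u$ has a pure equilibrium.

**The heuristics.** There are four phases.

*Phase 1.* Type $u_i$ follows $\hat\sigma_i(\hat u_i)$ until a closed node $g$ is reached. Let $z=z^{S(g)}$, and regard $\pi_i=\pi_i(g)$ as a distribution over cells.

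*Phase 2.* Everybody plays $z$ for $D$ periods.

*Phase 3.* Let $\tilde z_i$ mix $z_i$ with the uniform distribution, with weights $1-\eta$ and $\eta$. In a period in which $\pi_i$ is degenerate, player $i$ plays $\tilde z_i$.

Otherwise take a cell with the smallest positive probability $p\le1/2$ under $\pi_i$. Take an action $b$ with the smallest probability under $\tilde z_i$, so that $\eta/|A_i|\le\tilde z_i(b)\le1/2$. Ties are broken by a fixed order. Let $y$ be $\tilde z_i$ conditioned on not playing $b$. Types in the chosen cell play $y$, and all other types play $(\tilde z_i-py)/(1-p)$. Since $y\le2\tilde z_i$, both are mixed actions bounded coordinatewise by $2\tilde z_i$. Their average under $\pi_i$ is $\tilde z_i$.

After each period $\pi_i$ is updated by Bayes' rule, which always applies because $\tilde z_i$ has full support. The phase ends $D$ periods after all $\pi_i$ have become degenerate. Let $\mathbf C^0$ be the product of the closures of the cells so identified.

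*Phase 4.* Fix two distinct actions $a_i',a_i''$ of each player. Play proceeds in blocks $k=1,2,\dots$, and block $k$ has $T_k+D+k$ periods. Let $z^k=z(\mathbf C^{k-1})$. Assign distinct numbers $e\in[1/3,2/3]$ to the level-$k$ cubes. Throughout block $k$, a type whose cube has the number $e$ plays

$$\Big(1-\frac\eta k\Big)z_i^k+\frac\eta k\big(e\,a_i'+(1-e)\,a_i''\big).$$

After the first $T_k$ periods, each player's cube is estimated. The estimate is the level-$k$ cube, within her identified cell, whose probability of $a_i'$ is closest to the observed frequency. Let $\mathbf C^k\subseteq\mathbf C^0$ be the product of the closures of the estimates. By Chebyshev's inequality we can fix $T_k$, independently of $z^k$, so that for every game in the identified cells all estimates are correct with probability at least $1-2^{-k}$.

**Convergence.** Phase 1 ends almost surely by Theorem 1. By (6), $\pi_i$ is the true posterior over player $i$'s cells at every history of Phases 2 and 3 with $\bar\ell_i>0$. In each period of Phase 3, a nondegenerate $\pi_i$ loses a cell from its support with probability at least $\eta/|A_i|$. So under the prior, Phase 3 ends almost surely and identifies the true cells.

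Behavior up to this point depends only on cells, and each profile of cells has positive probability. The same conclusion therefore holds in every game $\mathbf u$. By the Borel–Cantelli lemma, almost surely all estimates in Phase 4 are eventually correct. Then $\mathbf C^k$ eventually decreases to $\{\mathbf u\}$, and the mixed actions converge to $z(\{\mathbf u\})$.

**Incentives in Phase 1.** Let $h$ be a history in Phase 1 that is possible for $u_i$. Its record has positive probability for $\hat u_i$ under $\hat\sigma$. Hence $\hat\sigma_i(\hat u_i)$ is optimal after $h$ for type $\hat u_i$ at discount factor $\hat\delta$.

Replacing $(\hat u_i,\hat\delta)$ by $(u_i,\delta)$ changes any continuation payoff by at most $2\eta$. Whatever player $i$ does, the new heuristics prescribe the same behavior as $\hat\sigma$ for at least $D$ more periods. So passing to them changes any continuation payoff by at most a further $\eta$. The current gain is at most $6\eta\le\varepsilon$.

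**Incentives in Phases 2–4.** Let the *reference profile* of a period be $z$ in Phases 2 and 3, and $z^k$ in block $k$. Let $h$ be a history in these phases that is possible for $u_i$. Three facts hold.

(a) The reference profiles of the next $D$ periods are determined by $h$. This is the purpose of the delays.

(b) Whatever player $i$ does, each opponent's averaged mixed action is within total variation distance $\eta$ of his reference action.

(c) If player $i$ follows her heuristic, her myopic loss against the reference profile is at most $4\eta$ in each period.

To verify (c), note that changing a payoff function by at most $\eta$ changes a loss by at most $2\eta$. In Phases 2 and 3 we have $\hat u_i\in S_i(g)$. For type $\hat u_i$, the loss of $z_i$ is therefore zero, that of $\tilde z_i$ is at most $\eta$, and that of any mixed action bounded by $2\tilde z_i$ is at most $2\eta$. In Phase 4 player $i$'s cell has been correctly identified, and $z^k$ is an equilibrium of a game in $\mathbf C^0$. So her loss is at most $2\eta+\eta/k$.

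By (a) and (b), in each of the next $D$ periods no deviation earns more than the best payoff against the reference profile plus $(n-1)\eta$. By (b) and (c), the heuristic earns at least this best payoff minus $4\eta+(n-1)\eta$. Later periods have total weight at most $\eta$. So the current gain is at most $(2n+3)\eta\le\varepsilon$.

**Gains vanish.** All types in a cell use mixed actions with the same supports. So in every game, the realized histories are almost surely possible for the true types. In block $k$, fact (a) holds with $D+k$ in place of $D$, and (b) holds with $\eta/k$ in place of $\eta$. Once the estimates are correct, the loss in (c) over these $D+k$ periods is at most $\eta2^{2-k}+\eta/k$. The same calculation bounds the current gain by

$$\eta2^{2-k}+(2n-1)\eta/k+\delta^{D+k},$$

which tends to zero. □

### Part (ii)

Take a game with payoffs in $(0,1)$ in which players 1 and 2 play matching pennies, their other actions are strictly dominated, and their payoffs do not depend on the other players. Let $a'$ and $a''$ be player 1's two undominated actions. The equilibrium correspondence has a closed graph. So there is an open box $\prod_iO_i$ of games in which every Nash equilibrium gives both $a'$ and $a''$ probability greater than $1/3$.

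Suppose that a Nash equilibrium $\sigma$ of the learning game converges in almost every game. Player 1's best-reply payoff against $\bar\sigma_{-1}$ is a convex function of $u_1$, hence differentiable almost everywhere. By Fubini's theorem we can choose a point of differentiability $u_1\in O_1$ such that $s=\sigma_1(u_1)$ is a best reply and convergence holds for almost every $u_{-1}$.

The expected discounted distribution of action profiles under any best reply is a subgradient of this function at $u_1$. Hence all best replies of type $u_1$ give $a'$ the same expected discounted frequency. We construct two that do not.

Let $\mathbb P$ be the distribution of play under $(s,\bar\sigma_{-1})$. Call a history *mixed* if $s$ gives both $a'$ and $a''$ probability at least $1/4$ there. Fix $K$ with $\delta^K\le1/8$. By convergence in the box, there is $t_0$ such that the event

$$F=\{\text{all histories from period }t_0\text{ on are mixed}\}$$

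has positive probability. By Lévy's zero–one law, there is $t\ge t_0$ such that

$$H=\{h^t:\mathbb P(F\mid h^t)>1-4^{-K}/8\}$$

has positive probability.

Let $s'$ agree with $s$, except that after histories in $H$ it plays $a'$ at every mixed history in periods $t,\dots,t+K-1$. Define $s''$ in the same way with $a''$. Conditional on $h^t$, the distribution of play under either strategy has density at most $4^K$ with respect to $\mathbb P$. A strategy is a best reply if and only if it almost surely uses only actions that attain the maximum in the Bellman equation. So both $s'$ and $s''$ are best replies.

Conditional on $h^t\in H$, under either strategy all $K$ histories are mixed with probability at least $7/8$. Under $s'$, the expected discounted frequency of $a'$ from period $t$ on is then at least $(7/8)^2>1/2$. Under $s''$ the same holds for $a''$, so the frequency of $a'$ is below $1/2$. The two strategies agree before period $t$ and outside $H$. They therefore give $a'$ different expected discounted frequencies, a contradiction. □
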